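\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\vdW}{vdW}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Collapsing the van der Waerden complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ehrenborg, Govindaiah, Park and Readdy proved that the van der Waerden
complex $\vdW(n,k)$ has the homotopy type of a $CW$-complex of dimension
at most~$r$ when $k$ is less than the product of the first $r$ primes.
We give a one-page proof by an explicit sequence of elementary collapses.
The proof works whenever $k$ is less than the product of the first $r$
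odd primes, and this threshold cannot be raised.
The same method gives a short proof of their criterion for contractibility.
\end{abstract}

\section{Introduction}

Several families of simplicial complexes record the arithmetic of
the integers in their topology.
Bj\"orner~\cite{Bjorner} computed the Betti numbers of the complex
of squarefree integers, and Goh, Hamdan and Saks~\cite{Goh_Hamdan_Saks}
found the homotopy type of the lattice of arithmetic progressions.
Ehrenborg, Govindaiah, Park and Readdy~\cite{EGPR} introduced
the {\em van der Waerden complex} $\vdW(n,k)$, which is generated by the
$(k+1)$-term arithmetic progressions in $\{1,2,\ldots,n\}$.
Its algebraic properties have since been studied by
Hooper and Van Tuyl~\cite{Hooper_Van_Tuyl},
Hibi and Van Tuyl~\cite{Hibi_Van_Tuyl},
and Ragunathan and Van Tuyl~\cite{Ragunathan_Van_Tuyl}.

Let $p_{1} < p_{2} < \cdots$ be the primes.
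Although $\vdW(n,k)$ has dimension $k$, the main theorem of
Ehrenborg et al.~\cite[Theorem~3.8]{EGPR} says that it is homotopy
equivalent to a $CW$-complex of dimension at most $r$ as soon as
$k < p_{1} p_{2} \cdots p_{r}$.
Their proof, the only one we know of, sorts the faces by their
endpoints and by the greatest common divisor of their differences.
Each class is a copy of a set family $\Gamma(m)$.
This family receives a Morse matching, by one construction when $m$ is not
squarefree and by an induction on the prime factors of $m$ when it is.
The matchings are then assembled over an auxiliary poset by the
Patchwork Theorem, and Forman's theorem gives the conclusion.

The purpose of this note is to replace these steps by a single rule.
Rescale a face so that its endpoints become $0$ and $1$, and look at
the denominators of its interior points, {\em ignoring the
reciprocals of primes}. Take the largest prime $p$ that divides one of them,
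or $p=2$ if nothing is left, and insert or delete the point $1/p$.
Since this point was ignored in choosing $p$, the rule pairs off faces,
and the pairs can be removed by elementary collapses.
No induction on prime factors and no Morse theory is needed,
and the hypothesis weakens to $k < p_{2} p_{3} \cdots p_{r+1}$.
See Theorem~\ref{theorem_main}, whose proof uses
only Lemma~\ref{lemma_pivot}.
The later sections are supplements.
In Section~\ref{section_contractible} we reprove the contractibility
theorem of~\cite{EGPR}, and in Section~\ref{section_examples} we show that
the new threshold is exact.

Grouping faces by their endpoints and pairing them along one vertex are
ideas from~\cite{EGPR}, where the points $1/p$ also appear, as the
interior vertices of the critical cells.
Removing matched pairs in a suitable order is the standard link between
acyclic matchings and collapses; see~\cite{Forman}
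and~\cite[Chapter~11]{Kozlov}.
The special role of the prime $2$ parallels
Bj\"orner's result that the Betti numbers of his complex count
odd squarefree integers~\cite[Theorem~3.1]{Bjorner}.

\section{Preliminaries}
\label{section_preliminaries}

We write $[i,j]$ for the set of integers from $i$ to $j$.
Throughout, $n > k \geq 1$ are integers; for $n \leq k$ there are no
progressions to consider.

\begin{definition}
The faces of $\vdW(n,k)$ are the subsets of the progressions
$$ \{z, z+d, \ldots, z + k \cdot d\} \subseteq [1,n], \qquad d \geq 1 . $$
Such a progression is a {\em facet of step $d$}.
The {\em endpoints} of a non-empty face $F$ are $\min(F)$ and $\max(F)$,
and its {\em width} is $w(F) = \max(F) - \min(F)$.
\end{definition}

Suppose that $F$ is a non-empty face of a simplicial complex and that $G$
is the only face properly containing~$F$.
The removal of $F$ and $G$ is an {\em elementary collapse}.
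What remains is a subcomplex and a deformation retract,
as one sees by pushing the simplex $G$ in from its side~$F$.
A complex {\em collapses onto} any subcomplex that can be reached
by a sequence of elementary collapses.

\section{Collapsing to small dimension}
\label{section_dimension}

We first single out one point for each face.

\begin{definition}
Let $F$ be a face with endpoints $x < y$.
The {\em position} of a number $z$ is the fraction $(z-x)/(y-x)$,
written in lowest terms.
An element of $F - \{x,y\}$ is {\em special} if its position is
$1/p$ for a prime $p$, and {\em ordinary} otherwise.
Let $P(F)$ be the largest prime dividing the denominator of the position
of some ordinary element, and set $P(F) = 2$ if there are no ordinary
elements.
The {\em pivot} of $F$ is the number in position $1/P(F)$, that is,
$$ v(F) = x + \frac{y-x}{P(F)} . $$
\end{definition}

For instance, the face $\{1,4,5,13\}$ of $\vdW(13,12)$ has an ordinary
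element in position $1/4$ and a special element in position $1/3$,
so $P = 2$ and the pivot is $7$.
The face $\{1,4,9,13\}$ has ordinary elements in positions $1/4$ and $2/3$,
so $P=3$ and the pivot is $5$.

\begin{lemma}
Let $r \geq 1$ and $k < p_{2} p_{3} \cdots p_{r+1}$.
If $F$ is a face of $\vdW(n,k)$ with at least $r+2$ elements,
then $F \cup \{v(F)\}$ is also a face.
\label{lemma_pivot}
\end{lemma}
\begin{proof}
Choose a facet containing $F$, say of step $d$, and let
$m = w(F)/d \leq k$.
This facet contains the numbers in positions $0, 1/m, 2/m, \ldots, 1$,
so it suffices to show that $P(F)$ divides $m$.
The position of each element of $F$ has a denominator dividing $m$.
This settles the case where $F$ has an ordinary element.
Otherwise $F$ has at least $r$ special elements, so $m$ has at least $r$
distinct prime factors.
Since $m < p_{2} p_{3} \cdots p_{r+1}$, they are not all odd, and
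$P(F) = 2$ divides~$m$.
\end{proof}

\begin{theorem}
Let $r \geq 1$ and $k < p_{2} p_{3} \cdots p_{r+1}$.
Then $\vdW(n,k)$ collapses onto a subcomplex of dimension at most $r$.
\label{theorem_main}
\end{theorem}
\begin{proof}
For each face $H$ with at least $r+2$ elements, form the pair
$$ \bigl( H - \{v(H)\}, \: H \cup \{v(H)\} \bigr) . $$
Both members are faces by Lemma~\ref{lemma_pivot}.
Inserting or deleting the pivot changes neither the endpoints nor the
ordinary elements, so it does not change $w$, $P$ or $v$.
Thus either member determines the pair, and distinct pairs are disjoint.
Remove the pairs $(F,G)$ one at a time, in decreasing lexicographic order of
$$ \bigl( w(G), \, P(G), \, |G| \bigr) , $$
breaking ties arbitrarily.
At the end no face with $r+2$ or more elements is left.

To see that the removal of $(F,G)$ is an elementary collapse,
let $H \neq G$ be a face properly containing $F$.
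We must show that $H$ has already been removed.
Since $|H| \geq |G| \geq r+2$, the face $H$ belongs to a pair.
Clearly $w(H) \geq w(F)$.
If equality holds, then $H$ and $F$ have the same endpoints, so
every ordinary element of $F$ is ordinary in $H$, and $P(H) \geq P(F)$.
If equality holds here as well, then $v(H) = v(F)$, so
$H \cup \{v(H)\}$ properly contains $G$.
In every case the pair of $H$ comes before $(F,G)$.
\end{proof}

As $p_{1} p_{2} \cdots p_{r} < p_{2} p_{3} \cdots p_{r+1}$, we obtain the
main theorem of~\cite{EGPR}.

\begin{corollary}[Ehrenborg--Govindaiah--Park--Readdy]
If $k < p_{1} p_{2} \cdots p_{r}$, then $\vdW(n,k)$ has the homotopy type
of a $CW$-complex with no cells of dimension greater than $r$.
\end{corollary}

The asymptotic form~\cite[Theorem~3.11]{EGPR} follows from
the trivial estimate $p_{i} \geq i$.

\begin{corollary}
For every $\varepsilon > 0$, all sufficiently large $k$ and all $n > k$,
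the complex $\vdW(n,k)$ collapses onto a subcomplex of dimension less than
$t = (1+\varepsilon) \cdot \log k / \log\log k$.
\end{corollary}
\begin{proof}
Take the least $r \geq 1$ to which Theorem~\ref{theorem_main} applies.
Then $k \geq p_{2} \cdots p_{r} \geq r! \geq (r/e)^{r}$, so
$r \cdot (\log r - 1) \leq \log k$.
On the other hand $t \cdot (\log t - 1) \sim (1+\varepsilon) \cdot \log k$.
Since $u \cdot (\log u - 1)$ is increasing for $u \geq 1$,
we have $r < t$ for large $k$.
\end{proof}

\section{Collapsing to a point}
\label{section_contractible}

In this section fix an integer $a > 1$, let $L = \lcm(1,2,\ldots,a)$,
and write $L = p^{\alpha} \cdot c$, where $p$ is a prime, $\alpha \geq 1$
and $p$ does not divide $c$. We assume that
\begin{equation}
k \geq L/p^{\alpha-1} = p \cdot c
\qquad \text{and} \qquad
k < n \leq (a+1) \cdot k .
\label{equation_range}
\end{equation}
When $p$ is chosen to maximize $p^{\alpha-1}$, this is the range
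of~\cite[Theorem~4.4]{EGPR}.
As in that paper, we pair faces along a vertex that depends only on their
endpoints. Naming this vertex explicitly shortens the argument.

\begin{lemma}
Assume~\eqref{equation_range}, and let $\{x,y\}$ be an edge of $\vdW(n,k)$
with $\ell = y-x \geq 2$.
There is an integer $u$ with $x < u < y$ such that $F \cup \{u\}$ is a face
for every face $F$ with endpoints $x$ and $y$.
\label{lemma_vertex}
\end{lemma}
\begin{proof}
Let $F$ lie in a facet of step $d$. Then $d$ divides $\ell$.
Moreover $k \cdot d < n$ gives $d \leq a$, so $d$ divides~$L$.
We choose $u$ according to $\ell$ alone.
\begin{enumerate}
\item
If $\ell$ does not divide $L$, then $u = x + \gcd(\ell,L)$ is less than $y$
and lies in the facet.

\item
If $\ell$ divides $L$ and is prime to $p$, then $\ell \leq c \leq k$.
Hence $[x,y]$ is a face, and we take $u = x+1$.

\item
If $\ell$ divides $L$ and is a multiple of $p$, take $u = x + \ell/p$.
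When $p$ divides $\ell/d$, this point lies in the facet.
Otherwise $p$ divides $d$ and $\ell/d$ divides $c$.
Refine the facet to a progression of step $d/p$, which contains both $F$
and $u$. It has $p \cdot k$ steps in all, of which
$p \cdot \ell/d \leq p \cdot c \leq k$ lie between $x$ and $y$.
So some $k$ consecutive steps form a facet containing $F \cup \{u\}$.
\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}
Under the assumptions~\eqref{equation_range}, the complex $\vdW(n,k)$
collapses onto a point. In particular, it is contractible.
\end{theorem}
\begin{proof}
Split the faces of width at least $2$ into pairs $(F,G)$ with
$G = F \cup \{u\}$, where $u$ is given by Lemma~\ref{lemma_vertex}.
Remove these in decreasing lexicographic order of $(w(G), |G|)$.
If a face $H \neq G$ properly contains $F$, then either it is wider than $F$,
or it has the same endpoints and $H \cup \{u\}$ properly contains $G$.
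Either way $H$ is removed earlier, so each removal is an elementary collapse.
What remains is the path $1, 2, \ldots, n$, which collapses onto a point.
\end{proof}

\section{Examples}
\label{section_examples}

Table~\ref{table_ranges} compares the two ranges of $k$.
The following example shows that, for every $r$, the conclusion of
Theorem~\ref{theorem_main} fails at the first value of $k$ that it excludes.
The case $s=2$ agrees with~\cite[Example~5.2]{EGPR}, where
$\vdW(15,3)$ is shown to be a wedge of nine $2$-spheres up to homotopy.

\begin{table}[ht]
$$
\begin{array}{l | c c c c c}
\text{dimension bound $r$} & 1 & 2 & 3 & 4 & 5 \\ \hline
\text{largest $k$ in \cite[Theorem~3.8]{EGPR}} & 1 & 5 & 29 & 209 & 2309 \\
\text{largest $k$ in Theorem~\ref{theorem_main}} & 2 & 14 & 104 & 1154 & 15014
\end{array}
$$
\caption{The values of $k$ covered by the two theorems.}
\label{table_ranges}
\end{table}

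We use the nerve theorem~\cite[Theorem~10.6]{Bjorner_handbook}:
if a simplicial complex is covered by finitely many subcomplexes, all of
whose non-empty intersections are contractible, then it is homotopy
equivalent to the nerve of the cover.

\begin{example}
{\rm
Let $s \geq 2$, $k = p_{2} p_{3} \cdots p_{s}$ and $n > k \cdot p_{s}$.
Then $H_{s}(\vdW(n,k)) \neq 0$.
}
\label{example_sharp}
\end{example}
\begin{proof}
Translate the vertex set to $[0,n-1]$.
For $1 \leq i \leq s$ let $A_{i}$ be the simplex on the multiples of~$p_{i}$
in $[0,2k]$. Let $B$ and $C$ consist of the subsets of width at most $k$ of
$[0,2k-1]$ and of $[1,2k]$, respectively.
These are $s+2$ subcomplexes of $\vdW(n,k)$. Call their union $Z$.

Any intersection of some of the $A_{i}$ is a simplex.
The intersection of all the $A_{i}$ is the edge $\{0,2k\}$, which meets
$B$ and $C$ in one point each and misses $B \cap C$.
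Every other intersection consists of the subsets of width at most $k$ of a
non-empty progression of step at most $k$.
Such a complex is contractible: as long as it has two or more vertices,
the link of the least vertex is a non-empty simplex,
and deleting that vertex preserves the homotopy type.
Hence the nerve is the boundary of an $(s+1)$-simplex, and $Z \simeq S^{s}$.

Now collapse $\vdW(n,k)$ onto a subcomplex $\Delta$ as in the proof of
Theorem~\ref{theorem_main}, with $r=s$.
In each pair $(F,G)$ the face $G$ has at least $s$ elements besides its
endpoints. They are not all special, since no integer $m \leq k$ has $s$
distinct prime factors.
So $F$ has an ordinary element, and, as in the proof of
Lemma~\ref{lemma_pivot}, its pivot lies in every progression containing $F$.
The facets of $Z$ are progressions, so $F \in Z$ if and only if $G \in Z$.
Therefore $Z$ collapses onto $Z \cap \Delta$, which thus
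carries a non-zero $s$-cycle.
This cycle is not a boundary in $\Delta$, because $\dim \Delta \leq s$.
\end{proof}

\section{Concluding remarks}

Ehrenborg et al.\ asked whether their bound on the dimension is the
tightest possible. Theorem~\ref{theorem_main} and
Example~\ref{example_sharp} show that the exact threshold is obtained by
replacing the primes with the odd primes.

The proof of Theorem~\ref{theorem_main} uses only that every facet is an
arithmetic progression with at most $k+1$ terms, so the theorem holds for
every finite complex generated by such progressions.

Our collapses stop at dimension $r$ and do not determine the complex that
remains. Can they be continued so as to compute the Betti numbers, or to
decide the question from~\cite{EGPR} of whether $\vdW(n,k)$ is always
homotopy equivalent to a wedge of spheres?

\begin{thebibliography}{99}

\bibitem{Bjorner_handbook}
{\sc A.\ Bj\"orner,}
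Topological methods,
in {\it Handbook of Combinatorics,} Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{Bjorner}
{\sc A.\ Bj\"orner,}
A cell complex in number theory,
{\it Adv.\ in Appl.\ Math.} {\bf 46} (2011), 71--85.

\bibitem{EGPR}
{\sc R.\ Ehrenborg, L.\ Govindaiah, P.\ S.\ Park and M.\ Readdy,}
The van der Waerden complex,
{\it J.\ Number Theory} {\bf 172} (2017), 287--300.
Statement numbers refer to arXiv:1605.00663.

\bibitem{Forman}
{\sc R.\ Forman,}
Morse theory for cell complexes,
{\it Adv.\ Math.} {\bf 134} (1998), 90--145.

\bibitem{Goh_Hamdan_Saks}
{\sc M.\ K.\ Goh, J.\ Hamdan and J.\ Saks,}
The lattice of arithmetic progressions,
arXiv:2106.05949.

\bibitem{Hibi_Van_Tuyl}
{\sc T.\ Hibi and A.\ Van Tuyl,}
A classification of van der Waerden complexes with linear resolution,
arXiv:2503.03083.

\bibitem{Hooper_Van_Tuyl}
{\sc B.\ Hooper and A.\ Van Tuyl,}
A note on the van der Waerden complex,
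{\it Math.\ Scand.} {\bf 124} (2019), 179--187.

\bibitem{Kozlov}
{\sc D.\ Kozlov,}
Combinatorial Algebraic Topology,
Springer, Berlin, 2008.

\bibitem{Ragunathan_Van_Tuyl}
{\sc N.\ Ragunathan and A.\ Van Tuyl,}
The van der Waerden simplicial complex and its Lefschetz properties,
arXiv:2603.29978.

\end{thebibliography}

\end{document}
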